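\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{statement}{Statement}
\newcommand{\PP}{\mathcal{P}_n(Q,v,I_0)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}

\title{A sharp upper bound for the number of real algebraic numbers\\ with small derivative of minimal polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the minimal polynomials $P$ of degree $n\ge3$ and height at most $Q$ that have a root $\alpha\in(-\frac12,\frac12)$ with $|P'(\alpha)|<Q^{1-v}$. We prove that their number is at most $c(n)Q^{n+1-2v}$ for $0\le v\le\frac{n+1}4$, which matches the known lower bound. This implies the estimate $c(n)Q^{n+1-v}$, anticipated by Kudin and Vasilyev, for all $v\le\frac{n+1}2$. The range of the sharp bound is optimal up to $\sqrt n$: an explicit family of polynomials shows that the bound is false for $\frac n4+\sqrt n\le v<\lfloor\frac n2\rfloor$. The proof is an induction on scales, based on Hankel determinants and on Kneser's theorem for field extensions.
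\end{abstract}

\section{Introduction}

Near a simple root $\alpha$, the length of the interval on which a polynomial $P$ is small is inversely proportional to $|P'(\alpha)|$. Covering arguments in metric Diophantine approximation \cite{Spr,Baker} therefore lead to the question of how many integer polynomials have a small derivative at a root. The same count controls how often conjugate algebraic numbers are close to each other \cite{BBG}.

The height $H(P)$ is the largest modulus of a coefficient of $P$. Put $I_0=(-\frac12,\frac12)$. Following \cite{KV}, let $\PP$ be the set of primitive irreducible $P\in\Z[X]$ of degree $n$, with positive leading coefficient and $H(P)\le Q$, that have a root $\alpha\in I_0$ with
\begin{equation}\label{der}
|P'(\alpha)|<Q^{1-v}.
\end{equation}
Unless stated otherwise, the constants in $\ll$, $\asymp$ and $O$ depend only on $n$.

We know of the following upper bounds in general degree. The first is due to Bernik, Vasilyev and Kudin, and the other two to Kudin and Vasilyev. For $n=3$ one can also use counts of polynomials with small discriminant; see \cite[\S6]{Bad}.

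\begin{theorem}[\cite{BVK,KV,VK}]\label{old}
For $n\ge3$ and $Q>Q_0(n)$ the estimate
\begin{equation}\label{gamma}
\#\PP\ll Q^{n+1-\gamma v}
\end{equation}
holds with $\gamma=1$ for $0\le v\le\frac32$, with $\gamma=\frac17$ for $1.4\le v\le\frac7{16}(n+1)$, and with $\gamma=\frac35$ for $\frac32\le v\le\frac{n+1}2$.
\end{theorem}

The value $\gamma=1$ was proposed in \cite{KV} as the goal for large $v$. The known lower bound, due to Beresnevich, Bernik and G\"otze and to Kudin, corresponds to $\gamma=2$.

\begin{theorem}[{\cite[Corollary 1]{BBG}, \cite{Kudin}}]\label{lower}
Let $n\ge2$ and $0<v\le\frac{n+1}3$. If the right side of \eqref{der} is multiplied by a suitable constant $C(n)$, then for large $Q$ the corresponding set has $\gg Q^{n+1-2v}$ elements.
\end{theorem}

Our main result shows that this is the true order of magnitude up to $v=\frac{n+1}4$.

\begin{theorem}\label{main}
For $n\ge3$, $Q\ge1$ and $0\le v\le\frac{n+1}4$ we have
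\[
\#\PP\ll Q^{n+1-2v}.
\]
\end{theorem}

The bound is uniform in $v$, so a constant factor in \eqref{der} does not affect it. Since $\PP$ shrinks as $v$ grows, we also obtain $\#\PP\ll Q^{(n+1)/2}$ for every $v\ge\frac{n+1}4$. Hence \eqref{gamma} holds with $\gamma=\frac87$ for $0\le v\le\frac7{16}(n+1)$, and with $\gamma=1$ for $0\le v\le\frac{n+1}2$.

It is natural to expect $\gamma=2$ at least in the whole range of Theorem \ref{lower}. For large $n$ this is false.

\begin{theorem}\label{counter}
Let $n\ge4$ and $\frac n4<v<\lfloor\frac n2\rfloor$. For $Q>Q_0(n,v)$ we have
\[
\#\PP\gg_{n,v}Q^{\,n+1-2v+\frac{(4v-n)^2}{4n}-\frac52}.
\]
\end{theorem}

For $v\ge\frac n4+\sqrt n$ this exceeds $Q^{n+1-2v}$ by a factor $\gg Q^{3/2}$. Such $v$ are allowed when $n\ge20$, and some of them lie in the range of Theorem \ref{lower} when $n\ge136$. So the exponent $n+1-2v$ stops being correct at $v=\frac n4+O(\sqrt n)$. We do not determine the exact transition point, or the true exponent beyond it.

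To prove Theorem \ref{main} we count integer polynomials in boxes attached to short intervals. A box contains more of them than its volume predicts only if the dual box contains nonzero integer points. Such a point satisfies a short linear recurrence. This idea goes back to Davenport and Schmidt \cite{DS} and was used in metric problems by Badziahin and Bugeaud \cite{BB}; the analogy with Reider's theorem on surfaces \cite{Reider} suggested the threshold $n/4$. We show that the excess does not grow when the intervals are subdivided, except near a root of the recurrence polynomial. There we count the dual points directly. We also need a bound for the excess of a single box, Lemma \ref{cap}. It comes from multiplying short vectors in a number field, in the spirit of Groenewegen's arithmetic Clifford theorem \cite{Gro}. The family used for Theorem \ref{counter} is modelled on Mignotte's polynomials $X^n-2(aX-1)^2$ \cite{Mig}.

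\section{Auxiliary statements}

In Sections 2 and 3 we assume $n\ge3$, $Q>Q_0(n)$ and $x\in I_0$, and we put $\eps=10^{-3}$. The symbol $o(1)$ denotes a quantity that tends to $0$ as $Q\to\infty$, uniformly in everything except $n$.

Let $E_m$ be the space of real polynomials of degree at most $m$. A linear functional $\xi$ on $E_n$ is \emph{integer} if $\xi(X^i)\in\Z$ for $0\le i\le n$. Write
\[
S_{[i]}=S^{(i)}(x)/i!,\qquad \xi_{[i]}=\xi\big((X-x)^i\big),
\]
so that $\xi(S)=\sum_i\xi_{[i]}S_{[i]}$. For $e=(e_0,e_1,e_2)$ put $|e|=e_0+e_1+e_2$ and $e_i=0$ for $i\ge3$. Define
\begin{align*}
B_x(e)&=\{S\in E_n:\ |S_{[i]}|\le2^{n+1}Q^{1-e_i}\text{ for }0\le i\le n\},\\
B^*_x(e)&=\{\xi:\ |\xi_{[i]}|\le\kappa Q^{e_i-1}\text{ for }0\le i\le n\},
\end{align*}
and let $N_x(e)$ and $N_x^*(e)$ be the numbers of their integer points. Here $\kappa=\kappa(n)>0$ is a sufficiently small constant. In particular, $N_x^*(e)=1$ if all $e_i\le1$, and
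\begin{equation}\label{orth}
\xi(S)=0\quad\text{for all integer }\xi\in4B_x^*(e),\ S\in B_x(e).
\end{equation}

\begin{lemma}[Minkowski, Mahler; see \cite{GS}]\label{gon}
Let $B\subset\mathbb R^{n+1}$ be a symmetric convex body with successive minima $\mu_i$ and polar body $B^\circ$. Then
\[
\#(B\cap\Z^{n+1})\asymp\prod_i\max(1,\mu_i^{-1})\asymp\operatorname{vol}(B)\,\#(B^\circ\cap\Z^{n+1}).
\]
\end{lemma}

Thus a bounded dilation changes the number of integer points by a bounded factor, and
\begin{equation}\label{dual}
N_x(e)\asymp Q^{n+1-|e|}N_x^*(e).
\end{equation}

\begin{lemma}[{Gelfond; see \cite[Lemma 1.6.11]{BG}}]\label{gelfond}
For at most $n$ complex polynomials in at most $n$ variables, whose product has degree at most $n$, we have $H(P_1\cdots P_k)\asymp H(P_1)\cdots H(P_k)$.
\end{lemma}

Consequently, complex-valued linear forms $\lambda_1,\dots,\lambda_d$, $d\le n$, on a compact symmetric convex set $B$ satisfy
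\begin{equation}\label{sup}
\prod_i\max_B|\lambda_i|\ll\max_B\prod_i|\lambda_i|.
\end{equation}
Indeed, let $|\lambda_k|$ be maximal at $\xi_k\in B$, and apply Lemma \ref{gelfond} to the forms $\lambda_i(\frac1d\sum_kt_k\xi_k)$ on the cube $|t_k|\le1$.

\begin{lemma}[Hou, Leung, Xiang \cite{HLX}]
Let $U_1,U_2$ be nonzero $\Q$-subspaces of a number field $\K$, and let $U=U_1U_2$ be the span of their products. Let $\K_0$ be the subfield $\{z\in\K:zU\subseteq U\}$. Then $\dim U\ge\dim U_1+\dim U_2-\dim\K_0$.
\end{lemma}

If $\K=\Q(\theta)$ and $U\ne\K$, then $U+\theta U$ is a $\K_0$-space strictly larger than $U$. So in all cases
\begin{equation}\label{kneser}
\dim(U+\theta U)\ge\min(\dim\K,\ \dim U_1+\dim U_2).
\end{equation}

Let $P$ be an irreducible integer polynomial of degree $n$. For integer $\xi$ and integer $S\in E_n$ define
\[
R_{\xi,S}(Y)=\xi\left(\frac{P(X)S(Y)-S(X)P(Y)}{X-Y}\right),
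\]
where $\xi$ acts on the variable $X$. This is an integer polynomial of degree less than $n$, and
\begin{equation}\label{bez}
R_{\xi,S}\equiv S\,R_{\xi,1}\pmod P.
\end{equation}
The coefficients of $1,Y,\dots,Y^{n-1}$ in $(P(X)-P(Y))/(X-Y)$ form a basis of $E_{n-1}$. Hence the linear map $\xi\mapsto R_{\xi,1}\bmod P$ is injective on the functionals with $\xi(P)=0$.

\begin{lemma}\label{cap}
Let $e_0-e_1\ge e_1-e_2\ge e_2\ge0$ and $|e|\le n$. If $B_x(e)$ contains an irreducible integer polynomial $P$ of degree $n$, then
\[
\log_QN_x^*(e)\le\frac{e_0}4+\frac{e_1}{16}+\frac{e_2}{64}+o(1).
\]
\end{lemma}

\begin{proof}
The triple $e'=(e_1,e_2,0)$ satisfies the same hypotheses. Put $j=\log_QN_x^*(e)$ and $j'=\log_QN_x^*(e')$. Since $N_x^*(0,0,0)=1$, it is enough to prove
\begin{equation}\label{step}
4j\le e_0+j'+o(1)
\end{equation}
and to apply this three times.

Let $V(s)$, $V'(s)$ and $W(s)$ be the $\Q$-spans of the integer points of $Q^{-s}B_x(e)$, $Q^{-s}B_x(e')$ and $Q^{-s}B_x^*(e)$. Put $\chi=n+1-|e|\ge1$. By Lemma \ref{gon}, up to $o(1)$,
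\[
\int_0^\infty\dim W=j,\qquad\int_0^\infty\dim V=\chi+j,\qquad\int_0^\infty\dim V'=\chi+e_0+j'.
\]
A bar will denote the image in $\K=\Q[X]/(P)$. Let $p$ be the measure of $\{s\ge0:P\in V(s)\}$. A nonzero integer polynomial has height at least $1$, so $p\le1+o(1)$. Therefore
\[
y:=\int_0^\infty\dim\overline V=\chi+j-p+o(1)\ge j-o(1).
\]
We may assume that $\overline V(0)$ and $W(0)$ are nonzero, since otherwise $j=o(1)$.

Let $s,t\ge0$, and take integer points $S\in Q^{-s}B_x(e)$ and $\xi\in Q^{-t}B_x^*(e)$. We have
\[
\frac{P(X)S(Y)-S(X)P(Y)}{X-Y}
=\sum_{l<l'}\big(P_{[l']}S_{[l]}-P_{[l]}S_{[l']}\big)
\sum_{\substack{i,k\ge l\\ i+k+1=l+l'}}(X-x)^i(Y-x)^k.
\]
The sequence $(e_i)$ is convex, so $e_l+e_{l'}\ge e_i+e_{k+1}$ in every term. Thus $|(R_{\xi,S})_{[k]}|\ll Q^{1-e_{k+1}-s-t}$. It follows that both $R_{\xi,S}(X)$ and $XR_{\xi,S}(X)$ lie in $V'(s+t-\delta)$, where $\delta=O(1/\log Q)$.

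By \eqref{orth}, every element of $W(0)$ vanishes on $V(0)$, which contains $P$. So $\xi\mapsto\overline{R_{\xi,1}}$ embeds $W(t)$ in $\K$, and $\dim\overline V(s)+\dim W(t)\le n$. Now \eqref{bez} and \eqref{kneser} give
\[
\dim\overline{V'}(s+t-\delta)\ge\dim\overline V(s)+\dim W(t)
\]
whenever both terms on the right are positive. Apply the planar Brunn--Minkowski inequality to the sets
\[
\{(s,r):s\ge0,\ 0<r\le\dim\overline V(s)\},\qquad\{(t,r):t\ge0,\ 0<r\le\dim W(t)\}.
\]
We obtain $\int_0^\infty\dim\overline{V'}\ge(\sqrt y+\sqrt j)^2-o(1)\ge y+3j-o(1)$. As $V(s)\subseteq V'(s)$, this yields
\[
\chi+e_0+j'\ge p+y+3j-o(1)=\chi+4j-o(1),
\]
which is \eqref{step}.
\end{proof}

In the rest of this section we assume that
\begin{equation}\label{par}
e=e(\rho,b):=(2\rho+b,\ \rho+b,\ b),\qquad0\le b\le\rho,\qquad w:=\rho+b\le\frac{n+1}4,
\end{equation}
and that $B_x(e)$ contains an irreducible integer polynomial $P$ of degree $n$. Then $|e|=3w\le n$, and Lemma \ref{cap} gives
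\begin{equation}\label{cap2}
\log_QN_x^*(e)\le\tfrac9{16}\rho+\tfrac{21}{64}b+o(1)\le\tfrac9{16}w+o(1).
\end{equation}

We identify $E_d$ with the binary forms of degree $d$, so roots at infinity are allowed. A nonzero form $F$ of degree $d$ \emph{annihilates} $\xi$ if $\xi(FS)=0$ for all $S\in E_{n-d}$. A \emph{minimal annihilator} is a primitive integer annihilator of least degree.

\begin{lemma}\label{ann}
\emph{(i)} Every nonzero integer $\xi\in2B_x^*(e)$ has a minimal annihilator $F$. Its degree $d$ and height $Q^a$ satisfy
\begin{equation}\label{hankel}
1\le d\le\tfrac n2,\qquad d+(n+2-2d)a\le2w+o(1).
\end{equation}
In particular $a\le\frac12$ and $w\ge\frac12-o(1)$.

\emph{(ii)} Let $F=TG$ be such a form, where $T$ and $G$ are integer forms and $T$ is irreducible. The number of integer $\xi\in2B_x^*(e)$ with minimal annihilator $F$ is
\[
\ll Q^{2w-d-(n+2-2d)a}H(G)^{\deg G}.
\]
\end{lemma}

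\begin{proof}
(i) Put $g_0=\rho+b/2$, $g_1=b/2$ and $g_i=0$ for $i\ge2$. Then $e_{i+k}\le g_i+g_k$ and $\sum g_i=w$. Hence for every real $\xi\in2B_x^*(e)$,
\begin{equation}\label{minor}
\text{each $r\times r$ minor of }(\xi_{[i+k]})\text{ has modulus at most }r!\,(2\kappa)^rQ^{2w-r}.
\end{equation}
Let $\xi$ be integer, and take $r=\lfloor n/2\rfloor+1\ge2w$. The matrix $(\xi(X^{i+k}))$ with $0\le i<r$ and $0\le k\le n-r+1$ is obtained from $(\xi_{[i+k]})$ by bounded changes of basis. Its $r\times r$ minors are therefore integers of size $O(\kappa)$, and they vanish because $\kappa$ is small. A relation between the rows is an annihilator of degree $r-1$. So $F$ exists and $1\le d\le n/2$.

Write $F=ML_1\cdots L_d$, where $L_i$ is a complex linear form of Euclidean norm $1$ vanishing at a unit vector $z_i$. Then $|M|\asymp H(F)$. Let $W_F$ be the real space of functionals annihilated by $F$. For $\xi\in W_F$, the functional $S\mapsto\xi(SF/L_i)$ vanishes on the multiples of $L_i$. So there is a linear form $\lambda_i$ on $W_F$ such that
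\[
\xi(SF/L_i)=\lambda_i(\xi)S(z_i)\quad\text{for all forms $S$ of degree }n-d+1.
\]

We first bound the $\lambda_i$ from above. Choose linear forms $L_i'$ of norm $1$ with $L_i'(z_i)=1$. For $1\le i,k\le d$ put
\[
S_i=L_1\cdots L_{i-1}(L_i')^{d-i},\qquad\widetilde S_k=L_{k+1}\cdots L_d\,(L_k')^{n+1-2d+k}.
\]
These forms have degrees $d-1$ and $n-d+1$ and bounded coefficients. The matrix $(\xi(S_i\widetilde S_k))$ is triangular with diagonal entries $\lambda_i(\xi)/M$. By the Cauchy--Binet formula, \eqref{minor} and \eqref{sup},
\begin{equation}\label{up}
\prod_{i=1}^d\Lambda_i\ll H(F)^dQ^{2w-d},\qquad\text{where }\Lambda_i=\max_{W_F\cap2B_x^*(e)}|\lambda_i|.
\end{equation}

Next let $T$ be a primitive irreducible factor of $F$, and let $I(T)$ be a set of indices that lists each root of $T$ once. We claim that
\begin{equation}\label{low}
\prod_{i\in I(T)}|\lambda_i(\xi)|\gg H(T)^{n-d+2}\quad\text{for integer $\xi\in W_F$ not annihilated by }F/T.
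\end{equation}
Let $z=(z',z'')$ be a root of $T$ with coordinates in its field of definition, and put $L=z''X-z'$. Define $\lambda$ in this field by $\xi(SF/L)=\lambda S(z)$. The conjugates of $T/L$ span all forms of degree $\deg T-1$. If $\lambda$ were zero, $F/T$ would therefore annihilate $\xi$. So $\lambda\ne0$.

At a finite place $\nu$, Gauss's lemma gives $\|F/L\|_\nu=\|z\|_\nu^{-1}$ for the maximum norms. Taking for $S$ a monomial with $|S(z)|_\nu=\|z\|_\nu^{n-d+1}$, we get $|\lambda|_\nu\|z\|_\nu^{n-d+2}\le1$. The left side of \eqref{low} equals $\prod_\sigma|\sigma\lambda|\,\|\sigma z\|^{n-d+2}$, where $\sigma$ runs over the complex embeddings. By the product formula, it is at least the $(n-d+2)$-th power of the Mahler measure of $T$. This proves \eqref{low}.

If $F$ is a minimal annihilator of $\xi$, then \eqref{low} applies to every irreducible factor of $F$. Multiplying over the factors and using \eqref{up}, we find $H(F)^{n-d+2}\ll H(F)^dQ^{2w-d}$. This is \eqref{hankel}.

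(ii) Put $\Theta=H(T)^{-(n-d+2)}\prod_{i\in I(T)}\Lambda_i$. By \eqref{low} for all the factors of $F$, and by \eqref{up},
\[
1\ll\Theta\ll Q^{2w-d-(n+2-2d)a}.
\]
Fix $i\in I(T)$. If the corresponding root is real, the values of $\lambda_i$ on $W_F\cap2B_x^*(e)$ lie in a segment. Otherwise they lie in a disc, and the conjugate root gives a second form with the same modulus. In both cases we can cut this set into $O(\Theta)$ pieces so that the difference of two points with values in the same piece violates the inequality in \eqref{low}. For integer points such a difference is annihilated by $G$.

It remains to show that $G$ annihilates $O(H(G)^g)$ integer points $\xi\in4B_x^*(e)$, where $g=\deg G$. This is clear for $g=0$. For $g\ge1$, the map $\xi\mapsto R_{\xi,G}$ is injective on these points, by \eqref{orth}, \eqref{bez} and $P\nmid G$. Since $\xi$ vanishes on $GE_{n-g}$, for real $y$ with $|y|\ge2$ we have $R_{\xi,G}(y)=\xi(\Phi)$, where
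\[
\Phi(X)=\frac1{X-y}\left(P(X)G(y)-G(X)P(y)\Big(\frac{X-x}{y-x}\Big)^{n-g+1}\right)\in E_n.
\]
The second term in the bracket vanishes at $x$ to order at least $3$. Expanding $1/(X-y)$ in powers of $X-x$, we find $|\Phi_{[k]}|\ll H(G)|y|^{g-1}Q^{1-e_k}$ for all $k$. Thus $|R_{\xi,G}(y)|\ll H(G)|y|^{g-1}$ for all $|y|\ge2$. So $R_{\xi,G}$ is an integer polynomial of degree less than $g$ and height $O(H(G))$. There are $O(H(G)^g)$ such polynomials.
\end{proof}

\begin{lemma}\label{root}
Let $\xi\in2B_x^*(e)$ be integer with
\begin{equation}\label{large}
|\xi_{[0]}|\ge\tfrac12\kappa\,Q^{e_0-1-2\eps}.
\end{equation}
Then a minimal annihilator $F$ of $\xi$ has a complex root within $Q^{3\eps-\rho}$ of $x$.
\end{lemma}

\begin{proof}
Suppose not. Then $|F_{[i]}|\ll|F(x)|Q^{i(\rho-3\eps)}$ for $i=1,2$. With $d$ and $a$ as in Lemma \ref{ann}, the relation $\xi(F)=0$ gives
\[
Q^{e_0-2\eps}|F(x)|\ll Q^{e_0-3\eps}|F(x)|+Q^a.
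\]
Put $\delta_i=\min(1,|\beta_i-x|)$ for the roots $\beta_1,\dots,\beta_d$ of $F$. It follows that
\[
\prod_i\delta_i\asymp|F(x)|Q^{-a}\ll Q^{2\eps-e_0}.
\]
Since $Q^{-\rho}\le\delta_i\le1$, $b\le\rho$ and $P\in B_x(e)$, the form $P$ satisfies
\[
|P(z_i)|\ll Q\delta_i^2(Q^{-b}+\delta_i)\ll Q\delta_i^{2+b/\rho}
\]
at a unit vector $z_i$ representing $\beta_i$. The resultant of $F$ and $P$ is a nonzero integer, so $1\ll Q^{na}\prod_i|P(z_i)|$. Therefore
\[
d+na\ge(2+b/\rho)(2\rho+b-2\eps)-o(1)\ge4w-6\eps-o(1).
\]
On the other hand, \eqref{hankel} gives
\[
4w+o(1)\ge d+na+d(1-2a)+(n+4-2d)a\ge d+na+1.
\]
These two inequalities are incompatible.
\end{proof}

\section{Proof of Theorem \ref{main}}

For each $P\in\PP$ fix a root $\alpha_P\in I_0$ satisfying \eqref{der}. Let $b$ be the largest integer multiple of $1/\log_2Q$ in $[0,v/2]$ for which
\[
\tfrac12|P''(\alpha_P)|\le2^{n+1}Q^{1-b}.
\]
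The value $b=0$ always qualifies. This divides $\PP$ into $O(\log Q)$ classes. We fix one class, and let $\mathcal X$ be the set of its roots $\alpha_P$. For $b\le\rho\le v-b$, conditions \eqref{par} hold and each $P$ of the class lies in $B_{\alpha_P}(e(\rho,b))$. We keep the notation $w=\rho+b$.

For each such $\rho$, cover $I_0$ by $O(Q^\rho)$ disjoint intervals of length $Q^{-\rho}$. Let $\mathcal J(\rho)$ consist of those that meet $\mathcal X$. Choose a point $x_J\in J\cap\mathcal X$ in each of them, and put
\[
\Sigma(\rho)=\sum_{J\in\mathcal J(\rho)}N_{x_J}(e(\rho,b)).
\]
By Taylor's formula,
\begin{equation}\label{stab}
B_x(e(\rho,b))\subseteq c(n)B_{x'}(e(\rho,b))\quad\text{if }|x-x'|\le Q^{-\rho}.
\end{equation}
Hence the class has $O(\Sigma(v-b))$ elements. We estimate $\Sigma(\rho)$ by induction on $\rho$, in steps of length $\eps$.

\begin{statement}\label{base}
If $\rho\le b+2\eps$, then $\Sigma(\rho)\ll Q^{n+1-2w-b/16}$.
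\end{statement}

\begin{proof}
If $b\le\frac14$, then $e_0\le1$ and $N^*_{x_J}(e)=1$. If $b>\frac14$, then \eqref{cap2} gives
\[
\log_QN^*_{x_J}(e)\le\tfrac{57}{64}b+2\eps\le\tfrac{15}{16}b.
\]
In both cases \eqref{dual} yields $\Sigma(\rho)\ll Q^{\rho}\,Q^{n+1-3w}\,Q^{15b/16}$, which is the stated bound.
\end{proof}

Now let $\rho>b+2\eps$. Then $b<v/2-\eps$, so the maximality of $b$ gives
\begin{equation}\label{nondeg}
|P''(\alpha_P)|\ge2Q^{1-b}
\end{equation}
for every $P$ of the class. Write $e=e(\rho,b)$. Call $J\in\mathcal J(\rho)$ \emph{exceptional} if $B^*_{x_J}(e)$ contains an integer point with $|\xi_{[0]}|>\kappa Q^{e_0-1-2\eps}$, and \emph{regular} otherwise.

\begin{statement}\label{reg}
The regular intervals contribute $O(Q^{-2\eps}\Sigma(\rho-\eps))$ to $\Sigma(\rho)$.
\end{statement}

\begin{proof}
Put $\tilde e=(e_0-2\eps,e_1,e_2)$. For regular $J$ we have $N^*_{x_J}(e)=N^*_{x_J}(\tilde e)$. By \eqref{dual}, this gives $N_{x_J}(e)\ll Q^{-2\eps}N_{x_J}(\tilde e)$.

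Let $\mathcal S_J$ be the set of integer $S\in2B_{x_J}(\tilde e)$ with $|S''(x_J)|\ge Q^{1-b}$, and let $P$ be the polynomial of the class with $\alpha_P=x_J$. By \eqref{nondeg}, for each integer $S\in B_{x_J}(\tilde e)$ at least one of $S$ and $S+P$ lies in $\mathcal S_J$. Hence
\begin{equation}\label{fold}
N_{x_J}(e)\ll Q^{-2\eps}\#\mathcal S_J.
\end{equation}

Fix $J'\in\mathcal J(\rho-\eps)$, and consider the intervals $J$ with $x_J\in J'$. By \eqref{stab}, all their sets $\mathcal S_J$ lie in one bounded dilate of $B_{x_{J'}}(e(\rho-\eps,b))$. Let $S$ belong to one of these sets. On $J'$ the function $S''$ varies by $O(Q^{1-\rho+\eps})=O(Q^{1-b-\eps})$, so $|S''|\gg Q^{1-b}$ throughout $J'$. The points of $J'$ where $|S'|\ll Q^{1-\rho-b}$ therefore lie in an interval of length $O(Q^{-\rho})$. Thus $S$ belongs to $O(1)$ of these sets, and
\[
\sum_{J:\ x_J\in J'}\#\mathcal S_J\ll N_{x_{J'}}(e(\rho-\eps,b)).
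\]
It remains to sum over $J'$ and use \eqref{fold}.
\end{proof}

\begin{statement}\label{exc}
The exceptional intervals contribute $O(Q^{n+1-2w-1/25})$ to $\Sigma(\rho)$.
\end{statement}

\begin{proof}
By \eqref{dual} we have to prove that
\begin{equation}\label{goal}
\sum_{J\text{ exceptional}}N^*_{x_J}(e)\ll Q^{w-1/25}.
\end{equation}
If the sum is not empty, then $w\ge\frac12-o(1)$ by Lemma \ref{ann}.

Let $J$ be exceptional, and let $\xi'$ be an integer point as in the definition. Let $\Xi_J$ be the set of integer $\xi\in2B^*_{x_J}(e)$ satisfying \eqref{large}. For each integer $\xi\in B^*_{x_J}(e)$, one of $\xi$ and $\xi+\xi'$ lies in $\Xi_J$. Hence $N^*_{x_J}(e)\le2\,\#\Xi_J$.

By Lemma \ref{root}, for each $\xi\in\Xi_J$ we can fix a minimal annihilator $F=TG$ in which $T$ is irreducible and has a root within $Q^{3\eps-\rho}$ of $x_J$. A given $T$ arises for $O(Q^{3\eps})$ intervals. Let $F,T,G$ have degrees $d,d_1,d_2$ and heights $Q^a,Q^{a_1},Q^{a_2}$. Then $d=d_1+d_2$ and $a=a_1+a_2+o(1)$.

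Consider first the intervals for which $(d_1+1)a_1\le w/3$ for some $\xi\in\Xi_J$. There are $O(Q^{w/3})$ such forms $T$. By \eqref{cap2}, these intervals contribute to \eqref{goal} at most
\[
Q^{w/3+3\eps+9w/16+o(1)}=Q^{w-5w/48+3\eps+o(1)}\ll Q^{w-1/25}.
\]

For the remaining intervals we count the pairs $(J,\xi)$ with $\xi\in\Xi_J$. All of them satisfy
\begin{equation}\label{big}
(d_1+1)a_1>w/3.
\end{equation}
By \eqref{hankel},
\[
2w+o(1)\ge2(d+1)a+d(1-2a)+(n-2d)a\ge2(d+1)a.
\]
If both $d_1<d_2$ and $a_1<a_2$, this gives $(d_1+1)a_1\le w/4+o(1)$, contrary to \eqref{big}. Hence $d_2a_2\le d_1a_2+d_2a_1$, and so
\begin{equation}\label{sum}
(d_1+1)a_1+(d_2+1)a_2+d_2a_2\le(d+1)a+o(1).
\end{equation}
Divide the pairs into $O(\log^2Q)$ groups according to $d_1$, $d_2$ and the dyadic ranges of $H(T)$ and $H(G)$. In one group there are $O(Q^{(d_1+1)a_1+(d_2+1)a_2+3\eps})$ triples $(T,G,J)$. By Lemma \ref{ann}(ii) and \eqref{sum}, the number of pairs in the group is at most
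\[
Q^{2w-f+3\eps+o(1)},\qquad\text{where }f=d+(n+1-3d)a.
\]
So \eqref{goal} will follow once we show that $f\ge w+\frac18$.

If $3d\ge n+1$, then $a\le\frac12$ and $d\le\frac n2$ give
\[
f\ge\frac{n+1-d}2\ge\frac{n+2}4\ge w+\frac14.
\]
If $3d<n+1$, we use $3(d+1)a\ge w-o(1)$, which follows from \eqref{big}, and $n+1\ge4w$. Up to $o(1)$ we get
\[
3(d+1)(f-w)\ge3d(d+1)-w(6d+3-4w)\ge3d(d+1)-\frac{(6d+3)^2}{16}.
\]
The right side equals $\frac34d(d+1)-\frac9{16}$. As $d\ge1$, we conclude that $f-w\ge\frac5{32}-o(1)>\frac18$.
\end{proof}

Put $\Psi(\rho)=\Sigma(\rho)Q^{2(\rho+b)-n-1}$. Statements \ref{reg} and \ref{exc} give
\[
\Psi(\rho)\ll\Psi(\rho-\eps)+Q^{-1/25}\qquad(b+2\eps<\rho\le v-b).
\]
Starting from $\rho=v-b$, we reach the range of Statement \ref{base} in at most $n/\eps$ steps. So $\Psi(v-b)\ll Q^{-b/16}+Q^{-1/25}$. Summing over the classes $b=i/\log_2Q$, we obtain
\[
\#\PP\ll Q^{n+1-2v}\Big(\sum_{i\ge0}2^{-i/16}+Q^{-1/25}\log Q\Big)\ll Q^{n+1-2v}.
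\]
For $Q\le Q_0(n)$ the estimate is trivial. Theorem \ref{main} is proved.

\section{Proof of Theorem \ref{counter}}

In this section the implied constants may also depend on $v$. Put
\[
m=\lfloor n/2\rfloor,\qquad r=n-2m\in\{0,1\},\qquad k=\lceil2v\rceil,\qquad\tau=2v/k.
\]
Then $m<k\le2m$ and $\frac12<\tau\le1<v$. Choose a positive multiple $q$ of $4$ with $q^m\asymp Q^{\tau-1/2}$. We have $q\ll Q^{1/4}$ and $q^k\asymp Q^{(4v-k)/(2m)}\le Q^{v/m}$. For small positive constants $\eta_1,\eta_2$, the quantities
\[
H_1=\eta_1Q^{1/2}/q,\qquad H_2=\eta_2Q/q^k
\]
therefore tend to infinity with $Q$.

Let $C$ be any integer polynomial of degree $m-1$ with all coefficients in $[H_1,2H_1]$. Let $S$ be any integer polynomial of degree $n-k$ with all coefficients in $[H_2,2H_2]$ and $S\equiv2\pmod{4\Z[X]}$. Define
\[
L=1-qX,\qquad A=X^m-2LC,\qquad P=X^rA^2-L^kS.
\]

\begin{statement}
For suitable $\eta_1,\eta_2$ and large $Q$, one of $\pm P$ belongs to $\PP$. Different pairs $(C,S)$ give different polynomials $P$.
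\end{statement}

\begin{proof}
Since $P\equiv X^n-2\pmod4$, the polynomial $P$ has degree $n$ and is irreducible by Eisenstein's criterion. It is primitive because $q^nP(1/q)=1$. Also $H(P)\ll(\eta_1^2+\eta_2)Q$, so $H(P)\le Q$ when $\eta_1$ and $\eta_2$ are small.

As $A(0)<0<A(1/q)$, the polynomial $A$ has a root $\beta\in(0,1/q)$. Then $P(\beta)<0<P(1/q)$, so $P$ has a root $\alpha\in(\beta,1/q)\subset I_0$. We have
\[
0<L(\alpha)<L(\beta)=\frac{\beta^m}{2C(\beta)}\le\frac{q^{-m}}{2H_1}\ll\eta_1^{-1}qQ^{-\tau}.
\]
In particular $L(\alpha)<\frac12$, that is, $\alpha>1/(2q)$. With $\eta=\eta_2\eta_1^{-k}$ it follows that
\[
\alpha^rA(\alpha)^2=(L^kS)(\alpha)\ll\eta Q^{1-2v},\qquad|(L^kS)'(\alpha)|\ll\eta Q^{1-2v+\tau}.
\]
Since $|A'(\alpha)|\ll Q^{1/2}$, we obtain
\[
|P'(\alpha)|\ll\eta qQ^{1-2v}+\eta^{1/2}Q^{1-v}+\eta Q^{1-2v+\tau}.
\]
This gives \eqref{der} if $\eta_2$ is small enough in terms of $\eta_1$.

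Suppose that two pairs give the same $P$. Then $L^k$ divides $X^r(A_1-A_2)(A_1+A_2)$. Neither $X$ nor $A_1+A_2$ vanishes at $1/q$, and $\deg(A_1-A_2)\le m<k$. Hence $A_1=A_2$, and the two pairs coincide.
\end{proof}

Consequently $\#\PP\gg H_1^mH_2^{n+1-k}\gg Q^\omega$, where
\[
\omega=\frac{m+1}2-\tau+\frac{(n+1-k)(2m-4v+k)}{2m}.
\]
Put $\theta=k-2v\in[0,1)$. The numerator of the last term equals
\[
(n+1-2v)(2m-2v)+\theta(r+1-\theta)\ge(n+1-2v)(2m-2v).
\]
Using $\tau\le1$, $n+1\le2m+2$ and $v<m$, we get
\[
\omega-(n+1-2v)\ge\frac{m-1}2-\frac{v(2m+2-2v)}m\ge\frac{(2v-m)^2}{2m}-\frac52\ge\frac{(4v-n)^2}{4n}-\frac52,
\]
where the last step uses $m\le n/2<2v$. Theorem \ref{counter} is proved.

\end{document}
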